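\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\unf}[2]{{\mathbf #1}_{(#2)}}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\bL}{\boldsymbol\Lambda}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}
\newcommand{\T}{\mathcal T}

\title{On the feasibility of prescribed multilinear singular values\\ of higher-order tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that all multilinear singular values of an $I_1\times\dots\times I_N$ tensor are prescribed, in all modes. We associate with these data the optimal value $\beta$ of an explicit linear program and prove that
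\[
\beta\le c_N\ \Longrightarrow\ \text{a real tensor with exactly these singular values exists}\ \Longrightarrow\ \beta\le 1 .
\]
Here $c_3=1/48$ and $c_N^{-1}=O(N^3)$. The constant depends neither on the dimensions nor on the singular values, and it cannot exceed $1/2$. Thus one linear program solves the inverse problem for multilinear singular values, which is also the pure-state quantum marginal problem, up to a constant factor. The result remains true in infinite dimensions. For high Kronecker powers of the data the constant disappears: apart from a boundary case, feasibility is equivalent to an explicit family of polygon inequalities between R\'enyi entropies.
\end{abstract}

\section{Introduction}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Frobenius norm and inner product, and we set $x^+=\max(x,0)$ and $x^-=\max(-x,0)$. All tensors have order $N\ge3$. Their entries are indexed by $\bv=(v_1,\dots,v_N)$. When a mode $n$ has been fixed, we also write $\bv=(i,\be)$, where $i=v_n$ and $\be$ collects the other indices. In this notation $\be$ labels a mode-$n$ fiber, that is, a column of the mode-$n$ unfolding $\unf Tn$ of $\T\in\mathbb C^{I_1\times\dots\times I_N}$.

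The singular values $\sigma_{n1}\ge\dots\ge\sigma_{nI_n}$ of the matrices $\unf Tn$ are the \emph{multilinear (ML) singular values} of $\T$. By the multilinear singular value decomposition \cite{HOSVD}, a unitary change of basis in each mode makes $\T$ \emph{all-orthogonal}, so that
\begin{equation}\label{eq:gram}
\unf Tn\unf Tn^H=\bL_n:=\operatorname{diag}(\lambda_{n1},\dots,\lambda_{nI_n}),\qquad \lambda_{ni}=\sigma_{ni}^2,\qquad n=1,\dots,N .
\end{equation}
A vanishing singular value then corresponds to a zero slice, which can be deleted. We also normalize $\|\T\|=1$. Hence our data will always be a tuple $\bl=(\bl_1,\dots,\bl_N)$ with
\[
\lambda_{n1}\ge\dots\ge\lambda_{nI_n}>0,\qquad \lambda_{n1}+\dots+\lambda_{nI_n}=1 .
\]
The tuple is called \emph{feasible} if \eqref{eq:gram} has a solution $\T$.

In multilinear algebra, the question of which tuples are feasible was raised in \cite{HU} and \cite{HKU}. Domanov, Stegeman, and De Lathauwer \cite{DSD} proved that
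\begin{equation}\label{eq:DSD}
\sum_{m\ne n}\lambda_{m1}\le N-2+\lambda_{n1},\qquad n=1,\dots,N,
\end{equation}
and that for cubic tensors the largest singular values are subject to no further nontrivial constraint. They also found Horn's problem on a face of the feasible set, and suggested that describing all singular values at once may be harder still.

In quantum theory the same question is the pure-state marginal problem. The feasible set of a given format is a convex polytope \cite{Kirwan}, and its inequalities can in principle be obtained from Schubert calculus or invariant theory \cite{Klyachko,Ressayre,VW}. In the cubic third-order case they have been listed up to the format $7\times7\times7$, where there are more than $60{,}000$ of them up to symmetry \cite{BDR}. Morelli \cite{Morelli} recently gave a family of necessary inequalities for $I\times I\times I$ tensors that is complete for $I\le4$ and incomplete for $I\ge5$. The decision problem belongs to $\mathrm{NP}\cap\mathrm{coNP}$ \cite{BCMW}, and tensor scaling solves it up to an additive error $\varepsilon$ in time polynomial in $1/\varepsilon$ \cite{scaling}. The explicit \emph{sufficient} conditions that we know of in arbitrary dimensions concern special data. Examples are tuples in which every $\bl_n$ is constant \cite{BRV}, or constant apart from its first entry \cite{DSD}, and triples with two constant vectors of equal length \cite{BCI}.

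In this paper we give a criterion for arbitrary data. A nonnegative tensor $\mathcal P=(p_{\bv})$ is called a \emph{coupling} of $\bl$ if $\sum_{\be}p_{i\be}=\lambda_{ni}$ for every mode $n$ and every $i$. We define $\beta(\bl)$ as the smallest number $\beta$ for which some coupling satisfies
\begin{equation}\label{eq:bessel}
\sum_{i=1}^{I_n}\frac{p_{i\be}}{\lambda_{ni}}\le\beta\qquad\text{for every mode $n$ and every mode-$n$ fiber }\be .
\end{equation}
For given $\bl$, this is a linear program in $\mathcal P$ and $\beta$. The left-hand sides of \eqref{eq:bessel} will be called \emph{fiber sums}. The following theorem is our main result.

\begin{theorem}\label{th:main}
Let
\[
c_N=\max\left\{\frac1{N2^{N+1}},\ \frac1{4N(N+1)(N+4)}\right\},\qquad\text{in particular, }c_3=\frac1{48}.
\]
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $\bl$ is feasible, then $\beta(\bl)\le1$.
\item If $\beta(\bl)\le c_N$, then \eqref{eq:gram} has a real solution. Moreover, every local minimizer of
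\begin{equation}\label{eq:F}
F(\T)=\sum_{n=1}^N\big\|\unf Tn\unf Tn^T-\bL_n\big\|^2,\qquad \T\in\mathbb R^{I_1\times\dots\times I_N},
\end{equation}
is a solution.
\end{enumerate}
\end{theorem}

Statement (i) is Bessel's inequality; the same elementary mechanism lies behind the ``basic inequalities'' of \cite{Klyachko}. It contains \eqref{eq:DSD}: the mode-$n$ fiber $\be=(1,\dots,1)$ of a coupling has mass at least $1-\sum_{m\ne n}(1-\lambda_{m1})$, and by \eqref{eq:bessel} it has mass at most $\beta\lambda_{n1}$. The content of the theorem is statement (ii). It says that all other constraints together, whatever the format, amount to at most a constant factor in \eqref{eq:bessel}. No assumption is made on gaps, multiplicities, or decay of the singular values.

The next example shows that some loss between (i) and (ii) is unavoidable.

\begin{example}\label{ex:half}
Let $N=3$ and let every $\bl_n$ be constant. By \cite{BRV}, $\bl$ is feasible if and only if
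\[
I_1I_2I_3-\sum_nI_n^2+\sum_{m<n}\gcd(I_m,I_n)^2-\gcd(I_1,I_2,I_3)^2\ge0 .
\]
For the format $2\times I\times(I+2)$ with odd $I\ge3$ the left-hand side equals $-6$. The constant coupling gives $\beta(\bl)\le(I+2)/(2I)$, which tends to $1/2$. Hence $c_3$ cannot be replaced by a number larger than $1/2$. Appending modes of dimension one gives the same conclusion for every $N$. The bound in (i) is attained by rank-one tensors.
\end{example}

The factor $c_N$ can be traded for a repetition of the singular values. Let $\bl^{[d]}$ be obtained from $\bl$ by replacing each entry $\lambda_{ni}$ with $d$ copies of $\lambda_{ni}/d$.

\begin{corollary}\label{cor:mult}
The tuple $\bl^{[d]}$ is not feasible if $d^{N-2}<\beta(\bl)$, and it is feasible if $d^{N-2}\ge\beta(\bl)/c_N$. In particular, if $\beta(\bl)\le1$, then $\bl^{[48]}$ is feasible for every $N\ge3$, and $\bl^{[2]}$ is feasible for every $N\ge17$.
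\end{corollary}

If the largest singular values are small enough, then the remaining ones are not constrained at all.

\begin{corollary}\label{cor:largest}
If $I_n\prod_{m\ne n}\lambda_{m1}\le c_N$ for $n=1,\dots,N$, then $\bl$ is feasible. In particular, for $I\times I\times I$ tensors every $\bl$ with $\lambda_{11},\lambda_{21},\lambda_{31}\le(48I)^{-1/2}$ is feasible.
\end{corollary}

The order $I^{-1/2}$ is optimal, because constant vectors of lengths $J$, $J$, and $I$ are not feasible when $J^2<I$.

Theorem \ref{th:main} also applies to the Kronecker coefficients $g(\mu_1,\mu_2,\mu_3)$ of the symmetric group. Let $\mu_1,\mu_2,\mu_3$ be partitions of $r$ and let $\bl=(\mu_1,\mu_2,\mu_3)/r$. It is known that $\bl$ is feasible if and only if $g(k\mu_1,k\mu_2,k\mu_3)>0$ for some integer $k\ge1$ \cite{Klyachko,CHM}. Hence such a $k$ exists if $\beta(\bl)\le1/48$ and does not exist if $\beta(\bl)>1$.

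Since $c_N$ does not depend on the dimensions, we can pass to square-summable tensors, or equivalently to square-integrable functions of $N$ variables. The definitions above carry over verbatim.

\begin{theorem}\label{th:inf}
Let some or all of $I_1,\dots,I_N$ be infinite. If \eqref{eq:gram} has a square-summable solution, then $\beta(\bl)\le1$. If $\beta(\bl)\le c_N$, then it has a real square-summable solution.
\end{theorem}

Finally, we consider a regime in which constant factors play no role. Let $\bl^{\otimes k}$ consist of the Kronecker powers $\bl_1^{\otimes k},\dots,\bl_N^{\otimes k}$, sorted in descending order. If $\bl$ is feasible, then so is $\bl^{\otimes k}$, but the converse is false. To decide feasibility for large $k$ we use the R\'enyi entropies and the conjugate exponents,
\[
H_\alpha(\bl_n)=\frac1{1-\alpha}\log\sum_i\lambda_{ni}^\alpha,\qquad \alpha'=\frac{\alpha}{\alpha-1},\qquad \alpha\in[0,\infty]\setminus\{1\},
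\]
where $H_\infty(\bl_n)=-\log\lambda_{n1}$ and $\infty'=1$. We call $(\alpha_1,\dots,\alpha_N)$ \emph{admissible for mode $n$} if
\[
\alpha_n'=\sum_{m\ne n}\alpha_m'
\]
and either all the $\alpha_m$ are less than $1$, or $\alpha_n$ and exactly one other $\alpha_m$ are greater than $1$. We set
\[
\Delta(\bl)=\sup\Big\{H_{\alpha_n}(\bl_n)-\sum_{m\ne n}H_{\alpha_m}(\bl_m):\ 1\le n\le N,\ (\alpha_1,\dots,\alpha_N)\text{ admissible for mode }n\Big\}.
\]

\begin{theorem}\label{th:powers}
If $\Delta(\bl)>0$, then $\bl^{\otimes k}$ is not feasible for any $k\ge1$. If $\Delta(\bl)<0$, then $\bl^{\otimes k}$ is feasible, with a real tensor, for all sufficiently large $k$.
\end{theorem}

For $N=3$ the relation between the orders is the one in Dupuis's chain rules \cite{Dupuis}, and the necessary inequalities $\Delta(\bl)\le0$ are closely related to those rules and to the weak subadditivity of \cite{vDH}. What is new in Theorem \ref{th:powers} is that these inequalities are asymptotically complete for exact feasibility.

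Section \ref{sec:main} contains the proofs of Theorem \ref{th:main} and its corollaries. Theorems \ref{th:inf} and \ref{th:powers} are derived from Theorem \ref{th:main} in Sections \ref{sec:inf} and \ref{sec:powers}.

\section{Proofs of Theorem \ref{th:main} and Corollaries \ref{cor:mult} and \ref{cor:largest}}\label{sec:main}
We need two lemmas. The first one extracts a linear functional from a local minimizer of $F$ and limits the number of entries on which this functional can be negative. Studying $F$ through its Hessian is a standard technique for moment maps \cite{Kirwan}. Step 2 below is a real, elementary version of the tangent map criterion in \cite{Ressayre,VW}.

\begin{lemma}\label{lem:match}
Let $\T$ be a local minimizer of \eqref{eq:F}. Then there are real numbers $a_{ni}$ such that
\begin{equation}\label{eq:value}
\sum_{n,i}\lambda_{ni}a_{ni}=-F(\T),
\end{equation}
and such that the numbers $x_{\bv}=a_{1v_1}+\dots+a_{Nv_N}$ satisfy
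\begin{equation}\label{eq:hall}
\sum_{\bv}\Big(\min_n q_{nv_n}\Big)\,x_{\bv}^-\ \le\ \sum_{n=1}^N\ \sum_{j<i}q_{ni}\,(a_{nj}-a_{ni})^+
\end{equation}
for every choice of nonnegative numbers $q_{ni}$.
\end{lemma}

\begin{proof}
We first write down the optimality conditions. We then show that the entries with $x_{\bv}<0$ can be reached by copying slices of $\T$ to later positions. Finally, we turn this into a matching, which gives \eqref{eq:hall}.

\emph{Step 1.} Let $\mathbf R_n=\unf Tn\unf Tn^T$. Multiplying $\T$ in mode $n$ by an orthogonal matrix $\mathbf U$ changes only the $n$th term of $F$, which becomes $\|\mathbf U\mathbf R_n\mathbf U^T-\bL_n\|^2$. Since $\mathbf U=\mathbf I$ is stationary, $\mathbf R_n$ commutes with $\bL_n$. Orthogonal matrices that commute with $\bL_n$ leave the function $F$ invariant. We may therefore assume that
\[
\mathbf R_n-\bL_n=\operatorname{diag}(a_{n1},\dots,a_{nI_n})
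\]
and that $a_{ni}$ is nonincreasing in $i$ on each group of equal $\lambda_{ni}$. In other words,
\begin{equation}\label{eq:ties}
j>i\ \text{ and }\ a_{nj}>a_{ni}\quad\Longrightarrow\quad\lambda_{nj}<\lambda_{ni}.
\end{equation}
For a real tensor $\mathcal E$ put $\mathbf D_n=\unf Tn\unf En^T+\unf En\unf Tn^T$. Then
\[
F(\T+s\mathcal E)=F(\T)+4s\sum_{\bv}x_{\bv}\T_{\bv}\mathcal E_{\bv}+s^2\Big(\sum_n\|\mathbf D_n\|^2+2\sum_{\bv}x_{\bv}\mathcal E_{\bv}^2\Big)+O(s^3).
\]
Hence
\begin{gather}
\T_{\bv}=0\quad\text{whenever }x_{\bv}\ne0,\label{eq:first}\\
\frac12\sum_n\|\mathbf D_n\|^2+\sum_{\bv}x_{\bv}\mathcal E_{\bv}^2\ge0\quad\text{for all }\mathcal E.\label{eq:second}
\end{gather}
By \eqref{eq:first}, $0=\sum_{\bv}x_{\bv}\T_{\bv}^2=\sum_{n,i}a_{ni}(\lambda_{ni}+a_{ni})$. As $F(\T)=\sum_{n,i}a_{ni}^2$, this proves \eqref{eq:value}.

\emph{Step 2.} Let $V_t$ denote the space of real tensors supported on $\{\bv:x_{\bv}=t\}$. Thus $\T\in V_0$. Fix $t>0$, and let $\Omega_t$ be the set of triples $\rho=(n,j,i)$ with $a_{nj}-a_{ni}=t$. For $\rho\in\Omega_t$ let $Y_\rho$ be the linear operator that copies the $j$th mode-$n$ slice of a tensor to position $i$ and sets all other slices to zero. Then $Y_\rho\T\in V_{-t}$ and $Y_\rho^T\T\in V_t$. We claim that
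\begin{equation}\label{eq:span}
V_{-t}=\operatorname{span}\{Y_\rho\T:\ \rho=(n,j,i)\in\Omega_t,\ j<i\}.
\end{equation}

Put $h_\rho=\lambda_{ni}-\lambda_{nj}$. Operators acting in different modes commute, and every $\mathbf R_n$ is diagonal. Therefore, for $\rho,\pi\in\Omega_t$,
\begin{equation}\label{eq:comm}
\langle Y_\rho^T\T,Y_\pi^T\T\rangle-\langle Y_\rho\T,Y_\pi\T\rangle
=\big\langle\T,(Y_\pi Y_\rho^T-Y_\rho^TY_\pi)\T\big\rangle
=\begin{cases}(\mathbf R_n)_{ii}-(\mathbf R_n)_{jj}=h_\rho-t,&\pi=\rho,\\ 0,&\pi\ne\rho.\end{cases}
\end{equation}
Let $\mathcal G\in V_{-t}$ be orthogonal to the right-hand side of \eqref{eq:span}, and put $g_\rho=\langle\mathcal G,Y_\rho\T\rangle$. We apply \eqref{eq:second} to
\[
\mathcal E=\mathcal G+\sum_{\rho\in\Omega_t}z_\rho\,(Y_\rho^T-Y_\rho)\T\ \in\ V_{-t}\oplus V_t,\qquad z_\rho\in\mathbb R .
\]
Since $\T\in V_0$, the entry $(\mathbf D_n)_{ij}$ vanishes unless $|a_{nj}-a_{ni}|=t$. For $\rho=(n,j,i)\in\Omega_t$, identity \eqref{eq:comm} gives
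\[
(\mathbf D_n)_{ij}=(\mathbf D_n)_{ji}=\big\langle(Y_\rho+Y_\rho^T)\T,\mathcal E\big\rangle=g_\rho+(h_\rho-t)z_\rho .
\]
It also gives
\[
\sum_{\bv}x_{\bv}\mathcal E_{\bv}^2
=t\Big\|\sum_\rho z_\rho Y_\rho^T\T\Big\|^2-t\Big\|\mathcal G-\sum_\rho z_\rho Y_\rho\T\Big\|^2
=t\sum_\rho\big((h_\rho-t)z_\rho^2+2g_\rho z_\rho\big)-t\|\mathcal G\|^2 .
\]
Thus \eqref{eq:second} takes the form
\[
t\|\mathcal G\|^2\le\sum_{\rho\in\Omega_t}\big(g_\rho^2+2h_\rho g_\rho z_\rho+h_\rho(h_\rho-t)z_\rho^2\big).
\]
If $j<i$, then $g_\rho=0$, and the choice $z_\rho=0$ makes the summand zero. If $j>i$, then $h_\rho>0$ by \eqref{eq:ties}, and the choice $z_\rho=-g_\rho/h_\rho$ makes the summand equal to $-tg_\rho^2/h_\rho\le0$. Hence $\mathcal G=0$, and \eqref{eq:span} follows.

\emph{Step 3.} Consider the matrix with entries $(Y_\rho\T)_{\bv}$. Its rows are indexed by the $\bv$ with $x_{\bv}=-t$, and its columns by the $\rho=(n,j,i)\in\Omega_t$ with $j<i$. By \eqref{eq:span} it has full row rank. A nonzero term in the expansion of a nonzero maximal minor assigns to each row $\bv$ a separate column $\rho$ with $(Y_\rho\T)_{\bv}\ne0$, and hence with $v_n=i$.

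The sets $\Omega_t$ are disjoint. Letting $t$ vary, we thus obtain an injective map $\bv\mapsto(n,j,i)$, defined on all $\bv$ with $x_{\bv}<0$, such that
\[
j<i=v_n\qquad\text{and}\qquad x_{\bv}^-=a_{nj}-a_{ni}.
\]
The term of $\bv$ on the left of \eqref{eq:hall} is at most the term of its image on the right.
\end{proof}

Inequality \eqref{eq:hall} is useful for couplings that are spread evenly over their entries. The second lemma provides an averaging matrix with which any coupling can be spread while its marginals are kept exactly.

\begin{lemma}\label{lem:kernel}
Let $A,B,c>0$ and $C=AB/c$. Suppose that a continuous function $\omega$ on $(0,1]$ satisfies
\begin{equation}\label{eq:omega}
\int_0^1\omega(u)\,du=1,\qquad\int_0^1\frac{\omega(u)}u\,du\le A,\qquad cu\le\omega(u)\le B .
\end{equation}
Then for any $\lambda_1\ge\dots\ge\lambda_I>0$ there are a symmetric nonnegative matrix $(K_{ij})$ and numbers $q_i\geq0$ such that, for all $i$ and $j$,
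\begin{gather}
\sum_lK_{il}=\lambda_i,\qquad\sum_l\frac{K_{il}}{\lambda_l}\le A,\qquad K_{ij}\le q_i,\label{eq:K}\\
\sum_{l>j}q_l\le B\lambda_j,\qquad q_i\sum_{l<i}\frac1{\lambda_l}\le C .\label{eq:q}
\end{gather}
\end{lemma}

\begin{proof}
For $0<s\le\lambda_1$ put $\omega_i(s)=\omega(s/\lambda_i)$ if $s\le\lambda_i$, and $\omega_i(s)=0$ otherwise. Let $r(s)=\sum_i\omega_i(s)>0$. With all integrals taken over $(0,\lambda_1]$, we have $\int\omega_i\,ds=\lambda_i$ and $\int\omega_i\,ds/s\le A$. Define
\[
K_{ij}=\int\frac{\omega_i(s)\omega_j(s)}{r(s)}\,ds,\qquad q_i=B\int\frac{\omega_i(s)}{r(s)}\,ds .
\]
The first and third relations in \eqref{eq:K} are immediate. The second holds because $1/\lambda_l\le1/s$ wherever $\omega_l(s)\ne0$.

The function $\sum_{l>j}\omega_l/r$ is at most $1$ and vanishes for $s>\lambda_j$. This gives the first inequality in \eqref{eq:q}. For $s\le\lambda_i$ we have $r(s)\ge cs\sum_{l<i}1/\lambda_l$. Therefore
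\[
q_i\sum_{l<i}\frac1{\lambda_l}\le\frac Bc\int\frac{\omega_i(s)}s\,ds\le C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(i) Let $\T$ satisfy \eqref{eq:gram}. Then $p_{\bv}=|\T_{\bv}|^2$ is a coupling. Its mode-$n$ fiber sums are the squared norms of the columns of $\bL_n^{-1/2}\unf Tn$. This matrix has orthonormal rows, so the fiber sums are at most $1$.

(ii) Since $\operatorname{tr}(\unf Tn\unf Tn^T)=\|\T\|^2$, the function $F$ tends to infinity with $\|\T\|$, and so it has a minimizer. Let $\T$ be any local minimizer, and let $a_{ni}$ and $x_{\bv}$ be as in Lemma \ref{lem:match}. By \eqref{eq:value}, every coupling $\bar{\mathcal P}$ of $\bl$ satisfies $\sum_{\bv}\bar p_{\bv}x_{\bv}=-F(\T)$. To prove that $F(\T)=0$, it is thus enough to find one coupling with
\begin{equation}\label{eq:goal}
\sum_{\bv}\bar p_{\bv}x_{\bv}^-\le\sum_{\bv}\bar p_{\bv}x_{\bv}^+ .
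\end{equation}
In Steps 1 and 2 we do this under the assumption that some $\omega$ satisfies \eqref{eq:omega} and
\begin{equation}\label{eq:eps}
N(B+C)\,\varepsilon\le1,\qquad\text{where }\varepsilon=A^{N-1}\beta(\bl).
\end{equation}
In Step 3 we choose $\omega$. Note that $c\le\omega(1)\le B$, and hence $A\le C$.

\emph{Step 1.} Let $\mathcal P$ be a coupling that satisfies \eqref{eq:bessel} with $\beta=\beta(\bl)$. Apply Lemma \ref{lem:kernel} to each $\bl_n$ to obtain $K^{(n)}_{ij}$ and $q_{ni}$. Let $\mathbf M_n$ be the matrix with entries $K^{(n)}_{ij}/\lambda_{nj}$. By \eqref{eq:K} and symmetry, the columns of $\mathbf M_n$ sum to $1$, its rows sum to at most $A$, and $\mathbf M_n\bl_n=\bl_n$. Consequently, multiplying $\mathcal P$ by $\mathbf M_n$ in every mode $n$ produces another coupling of $\bl$. This is our $\bar{\mathcal P}$.

Fix a mode $n$, and let $\mathcal P'$ be obtained by performing the multiplications in the other $N-1$ modes only. Each mode-$n$ fiber of $\mathcal P'$ is a nonnegative combination of mode-$n$ fibers of $\mathcal P$, with total weight at most $A^{N-1}$. Hence $\sum_jp'_{j\be}/\lambda_{nj}\le\varepsilon$. Since $\bar p_{i\be}=\sum_jK^{(n)}_{ij}p'_{j\be}/\lambda_{nj}$, it follows from \eqref{eq:K} that
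\begin{equation}\label{eq:spread}
\bar p_{i\be}\le\varepsilon q_{ni},\qquad\sum_i\frac{\bar p_{i\be}}{\lambda_{ni}}\le A\varepsilon\le C\varepsilon .
\end{equation}
These bounds hold in every mode. In particular,
\begin{equation}\label{eq:w}
\bar p_{\bv}\le\varepsilon w_{\bv},\qquad\text{where }w_{\bv}=\min_nq_{nv_n}.
\end{equation}

\emph{Step 2.} Put $W=\sum_{\bv}w_{\bv}x_{\bv}^-$ and $S=\sum_{\bv}\bar p_{\bv}x_{\bv}^+$. Fix a mode $n$. For every fiber $\be$ we have $a_{nj}-a_{ni}=x_{j\be}-x_{i\be}$, and so
\[
(a_{nj}-a_{ni})^+\le x_{j\be}^++x_{i\be}^- .
\]
We average this inequality over $\be$ with the weights $\bar p_{j\be}/\lambda_{nj}$, which sum to $1$. Multiplying by $q_{ni}$ and summing over all pairs $j<i$, we obtain
\begin{equation}\label{eq:two}
\sum_{j<i}q_{ni}(a_{nj}-a_{ni})^+\le\sum_{j,\be}\bar p_{j\be}x_{j\be}^+\Big(\frac1{\lambda_{nj}}\sum_{i>j}q_{ni}\Big)+\sum_{i,\be}u_{i\be}x_{i\be}^-,
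\qquad u_{i\be}=q_{ni}\sum_{j<i}\frac{\bar p_{j\be}}{\lambda_{nj}} .
\end{equation}
By \eqref{eq:q}, the first sum on the right is at most $BS$.

We estimate $u_{i\be}$ in two ways. The second bound in \eqref{eq:spread} gives $u_{i\be}\le C\varepsilon q_{ni}$. For $m\ne n$, let $e_m$ be the mode-$m$ index in $\be$. By \eqref{eq:w}, $\bar p_{j\be}\le\varepsilon q_{me_m}$ for all $j$, and then \eqref{eq:q} gives $u_{i\be}\le C\varepsilon q_{me_m}$. Together these estimates show that $u_{i\be}\le C\varepsilon w_{i\be}$. Thus the second sum on the right of \eqref{eq:two} is at most $C\varepsilon W$.

We now sum \eqref{eq:two} over $n$ and use \eqref{eq:hall}. This yields $W\le NBS+NC\varepsilon W$. By \eqref{eq:eps},
\[
NB\varepsilon W\le(1-NC\varepsilon)W\le NBS .
\]
Hence $\varepsilon W\le S$, and \eqref{eq:goal} follows from \eqref{eq:w}.

\emph{Step 3.} The function $\omega(u)=2u$ satisfies \eqref{eq:omega} with $A=B=c=2$, so that $C=2$. In this case \eqref{eq:eps} reads $N2^{N+1}\beta(\bl)\le1$. The function
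\[
\omega(u)=\Big(1-\frac1N\Big)(N+1)u^N+\frac2N\,u
\]
satisfies \eqref{eq:omega} with $A=1+2/N$, $B=N+1$, and $c=2/N$. Here $B+C=(N+1)(N+4)/2$ and $A^{N-1}<e^2<8$. Thus \eqref{eq:eps} holds if $4N(N+1)(N+4)\beta(\bl)\le1$. If $\beta(\bl)\le c_N$, then one of these two choices applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mult}]
Splitting each entry of a coupling of $\bl$ into $d^N$ equal parts gives a coupling of $\bl^{[d]}$ and multiplies the fiber sums by $d^{2-N}$. Conversely, summing a coupling of $\bl^{[d]}$ over blocks of $d^N$ entries gives a coupling of $\bl$. Each of its fiber sums is $1/d$ times a sum of $d^{N-1}$ of the original fiber sums. Hence $\beta(\bl^{[d]})=d^{2-N}\beta(\bl)$, and Theorem \ref{th:main} applies. For the last statement, note that $48^{N-2}\ge N2^{N+1}$ for $N\ge3$, and that $2^{N-2}\ge4N(N+1)(N+4)$ for $N\ge17$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:largest}]
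The mode-$n$ fiber sums of the coupling $p_{\bv}=\lambda_{1v_1}\cdots\lambda_{Nv_N}$ are at most $I_n\prod_{m\ne n}\lambda_{m1}$.
\end{proof}

\section{The case of infinite dimensions}\label{sec:inf}
In this section the $\bl_n$ may be infinite sequences. The couplings form a compact subset of $\ell^1$ on which the fiber sums are lower semicontinuous, so the minimum defining $\beta(\bl)$ is still attained. Truncating a coupling changes its marginals and may increase its fiber sums. We therefore restore the marginals with the help of additional indices.

\begin{proof}[Proof of Theorem \ref{th:inf}]
The first statement is proved exactly as Theorem \ref{th:main}(i). For the second, let $\mathcal P$ be a coupling with fiber sums at most $c_N$.

Fix $M$. In mode $n$, call the indices $i\le\min(M,I_n)$ \emph{old}. Let $\delta>0$ be the mass of $\mathcal P$ outside the box of old indices, so that $\delta\to0$ as $M\to\infty$. After $\mathcal P$ is restricted to this box, the old index $i$ of mode $n$ lacks a mass $d_{ni}\in[0,\lambda_{ni}]$, and $\sum_id_{ni}\le\delta$.

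Add $L$ \emph{new} indices in each mode. Spread $d_{ni}$ evenly over the $L^{N-1}$ entries whose $n$th index is $i$ and whose other indices are new. Spread a further mass $\gamma=\delta/c_N$ evenly over the $L^N$ entries all of whose indices are new. In the resulting finite tensor, the old indices have their original marginals $\lambda_{ni}$. The new indices have marginals between $\gamma/L$ and $(\gamma+N\delta)/L$. The fiber sum at $\be$ is at most
\[
\begin{cases}
c_N,&\text{if all indices in $\be$ are old},\\
(\delta/\gamma)L^{3-N}\le c_N,&\text{if exactly one index in $\be$ is old},\\
ML^{1-N}+L^{2-N},&\text{if no index in $\be$ is old},
\end{cases}
\]
and the other fibers are zero. For large $L$ all fiber sums are at most $c_N$.

Neither \eqref{eq:bessel} nor the solvability of \eqref{eq:gram} is affected by a common rescaling or by reordering indices. Hence Theorem \ref{th:main} gives a real all-orthogonal tensor whose squared slice norms are these marginals. Let $\T^M$ be its restriction to the old indices, extended by zeros. The discarded entries have squared norm at most $N(\gamma+N\delta)\to0$. Therefore the mode-$n$ Gram matrix of $\T^M$ converges entrywise to $\bL_n$.

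For every $R$, the entries of $\T^M$ having some index larger than $R$ have squared norm at most $\sum_n\sum_{i>R}\lambda_{ni}$, uniformly in $M$. Thus a subsequence of $\T^M$ converges in norm, and its limit satisfies \eqref{eq:gram}.
\end{proof}

\section{Results on feasibility and non-feasibility of Kronecker powers}\label{sec:powers}
We prove Theorem \ref{th:powers} by estimating $\beta(\bl^{\otimes k})$. Lemma \ref{lem:holder} gives the lower bound, and Lemma \ref{lem:partners} supplies the building blocks for the upper bound.

\begin{lemma}\label{lem:holder}
For every $\bl$ we have $\Delta(\bl)\le\log\beta(\bl)$.
\end{lemma}

\begin{proof}
Let $(\alpha_1,\dots,\alpha_N)$ be admissible for mode $n$. By continuity, we may assume that all $\alpha_m$ are finite. Let $\bv$ be a random index drawn from an optimal coupling. Define
\[
U_m=\lambda_{mv_m}^{\alpha_m-1},\qquad Z_m=\mathbb E\,U_m=\sum_i\lambda_{mi}^{\alpha_m},\qquad G=\frac1{\lambda_{nv_n}}\prod_{m\ne n}\lambda_{mv_m}^{\alpha_m}.
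\]
By \eqref{eq:bessel}, $\mathbb E\,G\le\beta(\bl)\prod_{m\ne n}Z_m$. We also have the identity
\[
G^{-1}\,U_n^{1-\alpha_n'}\prod_{m\ne n}U_m^{\alpha_m'}=1 .
\]
By admissibility, the exponents in this identity sum to zero and exactly one of them is positive. So one of the variables is a weighted geometric mean of the others, and H\"older's inequality gives
\[
(\mathbb E\,G)^{-1}Z_n^{1-\alpha_n'}\prod_{m\ne n}Z_m^{\alpha_m'}\le1 .
\]
Hence $Z_n^{1-\alpha_n'}\le\beta(\bl)\prod_{m\ne n}Z_m^{1-\alpha_m'}$. It remains to note that $H_{\alpha_m}(\bl_m)=(1-\alpha_m')\log Z_m$.
\end{proof}

For a probability vector $Q$ on the indices of mode $m$, let
\[
H(Q)=-\sum_iQ_i\log Q_i,\qquad D(Q)=\sum_iQ_i\log\frac{Q_i}{\lambda_{mi}} .
\]
Both functions are continuous on the simplex. Moreover, $H$ is concave, $D$ is convex and vanishes only at $\bl_m$, and $H+D$ is linear. The Gibbs variational principle gives
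\begin{equation}\label{eq:gibbs}
H_\alpha(\bl_m)=\begin{cases}\max_Q\,\big(H(Q)+\alpha'D(Q)\big),&\alpha'\le0,\\[2pt] \min_Q\,\big(H(Q)+\alpha'D(Q)\big),&\alpha'\ge1.\end{cases}
\end{equation}
Letting all orders tend to $1$ from below in the definition of $\Delta(\bl)$, we also see that
\begin{equation}\label{eq:shannon}
H(\bl_n)\le\sum_{m\ne n}H(\bl_m)+\Delta(\bl),\qquad n=1,\dots,N .
\end{equation}

\begin{lemma}\label{lem:partners}
Let $\Delta(\bl)<0$ and $\delta>0$. Then there is $\gamma>0$ with the following property. For every mode $n$ and every probability vector $Q_n$ with $D(Q_n)\ge\delta$, there are probability vectors $Q_m$, $m\ne n$, such that
\begin{align}
D(Q_m)&\le D(Q_n)-\gamma,&&m\ne n,\label{eq:p1}\\
H(Q_l)+D(Q_l)-D(Q_n)&\le\sum_{m\ne l}H(Q_m)-\gamma,&&l=1,\dots,N.\label{eq:p2}
\end{align}
\end{lemma}

\begin{proof}
Let $\eta=-\Delta(\bl)$. Choose $\kappa\in(0,1)$, independently of $n$ and $Q_n$, so small that $\widetilde Q=(1-\kappa)Q_n+\kappa\bl_n$ satisfies $|H(\widetilde Q)-H(Q_n)|\le\eta/2$. Put $d=(1-\kappa)D(Q_n)>0$. By convexity, $D(\widetilde Q)\le d$. In each mode $m\ne n$ define
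\[
\overline h_m=\max\{H(Q):D(Q)\le d\},\qquad\underline h_m=\min\{H(Q)+D(Q)-d:D(Q)\le d\}.
\]
These convex programs have the strictly feasible point $\bl_m$. By Lagrange duality and \eqref{eq:gibbs}, each of the two values has the form $H_{\alpha_m}(\bl_m)-\alpha_m'd$, with $\alpha_m'\le0$ for $\overline h_m$ and with $\alpha_m'\ge1$ for $\underline h_m$.

First take the orders belonging to $\overline h_m$, $m\ne n$, and put $\alpha_n'=\sum_{m\ne n}\alpha_m'\le0$. This tuple is admissible for mode $n$. Using \eqref{eq:gibbs} we get
\begin{equation}\label{eq:a}
\sum_{m\ne n}\overline h_m\ \ge\ H_{\alpha_n}(\bl_n)+\eta-\alpha_n'd\ \ge\ H(\widetilde Q)+\eta\ \ge\ H(Q_n)+\frac\eta2 .
\end{equation}
Next fix $l\ne n$. Take the orders belonging to $\underline h_l$ and to $\overline h_m$, $m\ne l,n$, and put $\alpha_n'=\alpha_l'-\sum_{m\ne l,n}\alpha_m'\ge1$. This tuple is admissible for mode $l$. Therefore
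\begin{equation}\label{eq:b}
\underline h_l-\sum_{m\ne l,n}\overline h_m\ \le\ H_{\alpha_n}(\bl_n)-\eta-\alpha_n'd\ \le\ H(\widetilde Q)-\eta\ \le\ H(Q_n).
\end{equation}

We now find vectors $Q_m$, $m\ne n$, with $D(Q_m)\le d$ such that
\begin{align}
H(Q_n)+\frac\eta2&\le\sum_{m\ne n}H(Q_m),\label{eq:c}\\
H(Q_l)+D(Q_l)-d&\le\sum_{m\ne l}H(Q_m),\qquad l\ne n.\label{eq:d}
\end{align}
Since $d\le D(Q_n)-\kappa\delta$, this will prove the lemma with $\gamma=\min(\kappa\delta,\eta/2)$.

Start with the vectors that attain $\overline h_m$. They satisfy \eqref{eq:c} by \eqref{eq:a}. Suppose that \eqref{eq:d} fails for some $l$. Move $Q_l$ along a line segment towards a vector that attains $\underline h_l$. The constraint $D(Q_l)\le d$ is preserved, and by \eqref{eq:b} inequality \eqref{eq:d} holds at the end of the segment. Stop at a point where it holds with equality. At that point
\[
H(Q_l)\ge\sum_{m\ne l}H(Q_m).
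\]
This implies \eqref{eq:d} for all the other modes. It also implies that
\[
\sum_{m\ne n}H(Q_m)\ \ge\ H(Q_n)+2\sum_{m\ne l,n}\overline h_m\ \ge\ H(Q_n)+2\sum_{m\ne l,n}H(\bl_m)\ \ge\ H(Q_n)+2\eta,
\]
where the last step follows by adding the inequalities \eqref{eq:shannon} for the modes $l$ and $n$. Hence \eqref{eq:c} holds as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:powers}]
\emph{Non-feasibility.} R\'enyi entropies are additive under Kronecker products, so $\Delta(\bl^{\otimes k})=k\Delta(\bl)$. If $\Delta(\bl)>0$, then $\beta(\bl^{\otimes k})>1$ by Lemma \ref{lem:holder}, and Theorem \ref{th:main}(i) applies.

\emph{Feasibility.} Let $\Delta(\bl)<0$. By Theorem \ref{th:main}(ii), it suffices to show that $\beta(\bl^{\otimes k})\to0$. By \eqref{eq:shannon} there are $\delta,\gamma>0$ such that
\begin{equation}\label{eq:typical}
H(Q_l)+D(Q_l)\le\sum_{m\ne l}H(Q_m)-\gamma\quad\text{for all $l$, whenever }D(Q_1),\dots,D(Q_N)<\delta .
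\end{equation}
We decrease $\gamma$ so that Lemma \ref{lem:partners} holds with $2\gamma$ in place of $\gamma$. For large $k$, the vectors $Q_m$, $m\neq n$, in that lemma can then be rounded to vectors with entries in $\frac1k\mathbb Z$ that still satisfy \eqref{eq:p1} and \eqref{eq:p2}.

We use the method of types \cite{CT}. The entries of $\bl_n^{\otimes k}$ are indexed by words of length $k$. Let $C_n(Q)$ be the class of words with letter frequencies $Q$. Every word in this class carries the entry $e^{-k(H(Q)+D(Q))}$, and
\[
(k+1)^{-I_n}e^{kH(Q)}\le|C_n(Q)|\le e^{kH(Q)} .
\]
Put $P=(k+1)^{I_1+\dots+I_N}$. Then the total mass of $C_n(Q)$ lies between $e^{-kD(Q)}/P$ and $e^{-kD(Q)}$. There are at most $P$ classes in all modes together, and at most $P$ blocks $C_1(Q_1)\times\dots\times C_N(Q_N)$. If a mass $\mu$ is spread evenly over such a block, then it contributes at most
\begin{equation}\label{eq:block}
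\mu P\exp\Big(k\Big(H(Q_l)+D(Q_l)-\sum_{m\ne l}H(Q_m)\Big)\Big)
\end{equation}
to any mode-$l$ fiber sum.

We build a coupling from such blocks. Go through the classes $C_n(Q_n)$ with $D(Q_n)\ge\delta$, of all modes, in nonincreasing order of $D(Q_n)$. Let $\mu\le e^{-kD(Q_n)}$ be the mass of the current class that is still unused. Spread $\mu$ over the block given by Lemma \ref{lem:partners}, and subtract $\mu$ from the unused mass of each of the $N$ classes of this block.

By \eqref{eq:p1}, the other $N-1$ classes have not yet had their turn. Also by \eqref{eq:p1}, a class $C_m(Q)$ loses at most $Pe^{-k(D(Q)+\gamma)}$ in total during the turns of other classes. This is at most a fraction $P^2e^{-k\gamma}$ of its mass, so for large $k$ no unused mass becomes negative. By \eqref{eq:p2} and \eqref{eq:block}, each of these blocks contributes at most $Pe^{-k\gamma}$ to any fiber sum.

When this process ends, the unused mass lies in classes with $D(Q)<\delta$, and its total is the same in every mode. We couple the $N$ remainders by their suitably normalized product. This adds at most $P$ blocks, each of mass at most $1$. By \eqref{eq:typical} and \eqref{eq:block}, each of them again contributes at most $Pe^{-k\gamma}$. Hence $\beta(\bl^{\otimes k})\le2P^2e^{-k\gamma}\to0$.
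\end{proof}

\section{Conclusion}
We have studied the set of all feasible tuples of ML singular values. It lies between the two sets
\[
\{\bl:\ \beta(\bl)\le c_N\}\qquad\text{and}\qquad\{\bl:\ \beta(\bl)\le1\},
\]
which are defined by the same linear program. This holds for every format and every order $N\ge3$, for real and complex tensors (Theorem \ref{th:main}), and in infinite dimensions (Theorem \ref{th:inf}). For high Kronecker powers the two bounds meet, and feasibility is decided by the sign of $\Delta(\bl)$ unless $\Delta(\bl)=0$ (Theorem \ref{th:powers}).

Our results do not decide feasibility in the range $c_N<\beta(\bl)\le1$, and so they do not give an exact description of the feasible polytope. The best constant in Theorem \ref{th:main}(ii) lies between $c_N$ and $1/2$ (Example \ref{ex:half}). When all $\bl_n$ are constant it equals $1/2$ by \cite{BRV}. We do not know whether $1/2$ is the correct value in general.

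\end{document}
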